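\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rlie}{\mathring{\mathcal{L}}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\hess}{\mathrm{Hess}}

\begin{document}

\title[An elementary proof of the hyperbolic density theorem]
{An elementary proof of the density theorem for\\
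asymptotically hyperbolic initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dahl and Sakovich showed that asymptotically hyperbolic initial data obeying the dominant energy condition can be approximated, with almost the same mass, by data which have Wang's asymptotics and obey the condition strictly. We give a short proof in which no differential equation is solved. Strict inequality comes from an explicit barrier. The linearized Einstein tensor then transfers the deviation of the metric to the second fundamental form, and a dilation of the Poincar\'e ball gives the latter an expansion at infinity. The chart at infinity is unchanged, and the approximating metric is exactly hyperbolic outside a compact set.
\end{abstract}


\maketitle

\section{Introduction}

A spacelike hypersurface $M$ in a solution of Einstein's equations inherits a Riemannian metric $g$ and a second fundamental form $K$. These determine the energy density $\mu$ and the momentum density $J$ of the matter through the \emph{constraint equations}
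\begin{equation} \label{eqConstraints}
2\mu = \scal^g + (\tr^g K)^2 - |K|_g^2, \qquad J = \divg^g K - d(\tr^g K).
\end{equation}
The same formulas define $\mu$ and $J$ for any \emph{initial data set} $(M,g,K)$, that is, any Riemannian manifold with a symmetric 2-tensor. The \emph{dominant energy condition} is the inequality $\mu \geq |J|_g$. It is called \emph{strict} if $\mu > |J|_g$ everywhere.

Proofs of positive mass theorems often begin by passing to nearby data which satisfy the strict condition and have a standard form at infinity. For asymptotically Euclidean data this step is justified by a theorem of Eichmair, Huang, Lee, and Schoen \cite[Theorem~18]{EHLS}, which builds on work of Corvino and Schoen \cite{CS}. For asymptotically hyperbolic data, whose model is the unit hyperboloid in Minkowski spacetime, the corresponding theorem is due to Dahl and Sakovich \cite[Theorem~1.1]{DS}. It enters the positive mass theorems of Chru\'sciel and Delay \cite{CD} and of Sakovich \cite{Sakovich}. See \cite{Lundberg} and \cite{HKLZ} for later work in higher dimensions.

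The purpose of this paper is to give an elementary proof of the theorem of Dahl and Sakovich, in the following slightly stronger form. The terminology is recalled in Section~\ref{secPrelim}. Throughout, $M$ is a connected manifold without boundary of dimension $n \geq 3$.

\begin{theorem} \label{thMain}
Let $k \geq 2$, $0<\alpha<1$, $\tfrac n2 < \tau < n$, and $\tau_0>0$. Suppose that $(M,g,K)$ is asymptotically hyperbolic of type $(k+1,\alpha,\tau,\tau_0)$ and that $\mu \geq |J|_g$. Given $\varepsilon>0$, there is an initial data set $(M,\bar g,\bar K)$ of type $(k,\alpha,n,1)$, with Wang's asymptotics in the same chart at infinity, such that
\[
\bar\mu > |\bar J|_{\bar g}
\]
and such that the two mass functionals satisfy
\[
|\cM(V) - \overline{\cM}(V)| < \varepsilon
\qquad \text{for } V \in \{V_{(0)}, \dots, V_{(n)}\}.
\]
In addition, $\bar g$ is the hyperbolic metric outside a compact set, and for any given $\tau'<\tau$ one can arrange that $\|\bar g - g\|_{C^{k,\alpha}_{\tau'}} + \|\bar K - K\|_{C^{k-1,\alpha}_{\tau'}} < \varepsilon$.
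\end{theorem}

The mass functionals are linear, so their difference is measured on a basis of their domain, as in \cite[Theorem~5.3]{DS}.

The proof in \cite{DS} adapts the Euclidean argument. It extends the Fredholm theory of Lee \cite{Lee}, proves surjectivity of a modified linearized constraint map by unique continuation from infinity, and applies the inverse function theorem. It then expands the solutions at the critical decay rate and solves a nonlinear first order equation to find a new chart. We know of no other proof for general $K$. The Riemannian density theorems of Dahl, Gicquaud, and Sakovich \cite[Proposition~B.1]{DGS} and of Tsang \cite[Theorem~1.5]{Tsang} also rest on solving elliptic equations.

None of these tools is used here. Since the conclusion is an inequality, the constraint equations never have to be solved, and the approximating data can be written down in two steps. The first step replaces $(g,K)$ by $(e^{2tv}g, e^{tv}(K+thg))$ for two explicit functions $v$ and $h$. This makes the energy condition strict, with a margin at infinity that dominates all quadratic terms. The second step takes place near infinity, where only the linearized constraints now matter. We rewrite them in terms of the Euclidean divergence of a trace-free tensor $A(x)$ on the open unit ball, and replace $A(x)$ by $A(sx)$ with $s<1$. The new tensor is regular up to the boundary sphere, and this gives Wang's asymptotics.

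Several ingredients are borrowed. The conformal rescaling of initial data goes back to Schoen and Yau \cite{SY}. Jaracz \cite{Jaracz} and Jang and Wood \cite{JW} use it to reach the strict condition on asymptotically Euclidean and on compact manifolds, by solving a nonlinear elliptic equation. Adding a multiple of $g$ to $K$ is familiar from shielding arguments, see \cite{LLU} and \cite[Section~4]{Tsang}. The two identities for the Einstein tensor that we need are those behind Herzlich's formula for the mass \cite{Herzlich}, and the conformal covariance of the divergence is the basis of York's method \cite{York}. Dilation is the classical way to approximate harmonic functions on a ball. We have not seen these devices combined to prove a density theorem.

Section~\ref{secPrelim} contains the definitions and a convergence criterion for the mass. The two steps are carried out in Sections~\ref{secStrict} and~\ref{secWang}, which completes the proof of Theorem~\ref{thMain}. Section~\ref{secConf} is a supplement. There we recover by the same method the density of conformally hyperbolic asymptotics \cite[Theorem~4.1]{DS}, and we remove the loss of one derivative in Theorem~\ref{thMain}. Section~\ref{secRemarks} contains two remarks.

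\section{Preliminaries} \label{secPrelim}

\subsection{Asymptotically hyperbolic initial data}

We regard hyperbolic space $\bH^n$ as the open unit ball in Euclidean space $(\bR^n,\delta)$ with the metric
\[
b = \rho^{-2}\delta, \qquad \rho = \tfrac12 (1-|x|^2).
\]
If $x = \tanh(r/2)\, y$ with $y$ in the round sphere $(S^{n-1},\sigma)$, then $b = dr^2 + \sinh^2 r\, \sigma$ and $\rho = \frac12 (1+|x|)^2 e^{-r}$. A direct computation gives
\begin{equation} \label{eqRho}
|d\rho|_b = |x|\rho, \qquad
\Delta^b \rho^p = p(p+1-n)\rho^p + p(n-2-2p)\rho^{p+1}.
\end{equation}

Let $w>0$ be a function with $|d\log w|_b$ bounded. For a tensor field $T$ we write $T = O_{l,\alpha}(w)$ if the $C^{l,\alpha}$ norm of $T$, taken with respect to $b$ on the geodesic unit ball about $x$, is at most $Cw(x)$. The symbols $O_l(w)$ and $O(w)$ refer in the same way to the $C^l$ and $C^0$ norms. The space $C^{l,\alpha}_\tau$ consists of the locally $C^{l,\alpha}$ tensor fields which are $O_{l,\alpha}(\rho^\tau)$, with the corresponding norm. For a function $a$, the condition $a = O_{l,\alpha}(w)$ is equivalent to
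\begin{equation} \label{eqCartesian}
\sum_{m \leq l} \rho^m |\partial^m a| + \rho^{l+\alpha} [\partial^l a]_\alpha \leq Cw.
\end{equation}
Here $\partial$ denotes Cartesian derivatives, and the H\"older seminorm is taken over the Euclidean ball of radius $\rho(x)/2$ about $x$. For a tensor, the same criterion applies to its components in the coframe $\rho^{-1}dx^i$.

The next two definitions are those of \cite{DS}.

\begin{definition}
An initial data set $(M,g,K)$ is \emph{asymptotically hyperbolic of type $(k,\alpha,\tau,\tau_0)$} if the complement of a compact subset of $M$ is identified with $\{r>R_0\} \subset \bH^n$ by a \emph{chart at infinity} in which
\[
g - b \in C^{k,\alpha}_\tau, \qquad K - g \in C^{k-1,\alpha}_\tau, \qquad (\mu,J) \in C^{k-2,\alpha}_{n+\tau_0}.
\]
\end{definition}

The chart is fixed once and for all. We often describe the data by $(g,\pi)$, where
\[
\pi = (K-g) - \tr^g(K-g)\, g, \qquad \text{so that} \qquad K = g + \pi - \tfrac{1}{n-1}(\tr^g\pi)\, g .
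\]

\begin{definition} \label{defWang}
Data of type $(k,\alpha,n,\tau_0)$ have \emph{Wang's asymptotics} (compare \cite{Wang}) if near infinity
\[
g = dr^2 + \sinh^2 r\, (\sigma + m e^{-nr} + m_1),
\]
\[
\pi_{rr} = p_{rr}e^{-nr} + q_{rr}, \quad
\pi_{r\mu} = p_{r\mu}e^{-(n-1)r} + q_{r\mu}, \quad
\pi_{\mu\nu} = p_{\mu\nu}e^{-(n-2)r} + q_{\mu\nu}.
\]
Here Greek indices refer to coordinates on $S^{n-1}$, and $m$ and $m_1$ are symmetric 2-tensors tangent to the spheres. The coefficients $m \in C^{k,\alpha}$ and $p \in C^{k-1,\alpha}_{loc}$ are independent of $r$, while $m_1 \in C^{k,\alpha}_{n+1}$ and $q \in C^{k-1,\alpha}_{n+1}$.
\end{definition}

For $(g,\pi) = (b+e,\eta)$, Taylor expansion of \eqref{eqConstraints} gives
\begin{equation} \label{eqTaylor}
(\mu,J) = \cD(e,\eta) + \cQ(e,\eta), \qquad
\cD(e,\eta) = \left(\tfrac12 Le - \tr^b\eta,\ \divg^b\eta\right),
\end{equation}
where $Le = \divg^b\divg^b e - \Delta^b \tr^b e + (n-1)\tr^b e$ is the linearized scalar curvature. The remainder $\cQ$ is a smooth function of $(e,\nabla e,\nabla^2 e,\eta,\nabla\eta)$ which vanishes to second order at zero. Hence, for $l \geq 2$ and $w \leq \rho^\tau$, we have near infinity
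\begin{equation} \label{eqQuadratic}
e = O_{l,\alpha}(w),\quad \eta = O_{l-1,\alpha}(w)
\quad\Longrightarrow\quad \cQ(e,\eta) = O_{l-2,\alpha}(w^2),
\end{equation}
and likewise without the H\"older exponent.

\subsection{The mass functional}

Let $\cN$ be the span of $V_{(0)} = \cosh r$ and $V_{(i)} = y^i \sinh r$, $1 \leq i \leq n$. Each $V \in \cN$ satisfies $\hess^b V = Vb$. With $e = g-b$ and $\eta = \pi$, put
\[
\bU_V = V(\divg^b e - d\tr^b e) + (\tr^b e)\, dV - (e+2\eta)(\nabla V,\cdot).
\]
The \emph{mass functional} of $(g,\pi)$ is
\[
\cM(V) = \frac{1}{2(n-1)|S^{n-1}|} \lim_{R\to\infty} \int_{\{r=R\}} \bU_V(\partial_r)\, d\mu^b,
\]
see \cite{CH}, \cite{Michel}, and \cite{DS}. The usual argument for the existence of the limit also gives the continuity that we need.

\begin{proposition} \label{propMass}
Let $\tau>\frac n2$ and $\beta>0$. Suppose that
\[
g_j - b = O_2(\rho^\tau), \qquad \pi_j = O_1(\rho^\tau), \qquad (\mu_j,J_j) = O(\rho^{n+\beta})
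\]
on a fixed neighborhood of infinity, uniformly in $j$. If $(g_j,\pi_j) \to (g,\pi)$ in $C^2_{loc} \times C^1_{loc}$, then $\cM_j(V) \to \cM(V)$ for every $V \in \cN$.
\end{proposition}

\begin{proof}
From $\hess^b V = Vb$ we get
\[
\divg^b \bU_V = V(Le - 2\tr^b\eta) - 2(\divg^b\eta)(\nabla V).
\]
By \eqref{eqTaylor} and \eqref{eqQuadratic}, this is $O(e^{-(n-1+\beta')r})$ with $\beta' = \min\{\beta,2\tau-n\}$, uniformly for all $(g_j,\pi_j)$ and for $(g,\pi)$. By the divergence theorem the flux of $\bU_V$ through $\{r=R\}$ converges as $R \to \infty$, uniformly in $j$. For fixed $R$ it converges as $j \to \infty$, so the two limits can be interchanged.
\end{proof}

From now on $k \geq 2$, $0<\alpha<1$, $\frac n2<\tau<n$, and $0<\tau'<\tau$. We call two initial data sets \emph{$\varepsilon$-close} if
\[
\|\bar g - g\|_{C^{k,\alpha}_{\tau'}} + \|\bar\pi - \pi\|_{C^{k-1,\alpha}_{\tau'}}
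+ \max_{0 \leq i \leq n} |\overline{\cM}(V_{(i)}) - \cM(V_{(i)})| < \varepsilon .
\]
We also fix a smooth function $\chi:\bR \to [0,1]$ with $\chi = 0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$.

\section{Perturbation to the strict dominant energy condition} \label{secStrict}

The first step is the following result.

\begin{theorem} \label{thStrict}
Let $(M,g,K)$ be of type $(k,\alpha,\tau,\tau_0)$ with $\mu \geq |J|_g$, and set $\beta = \frac12\min\{1,\tau_0,2\tau-n\}$. For every $\varepsilon>0$ there are $\varepsilon$-close data of type $(k,\alpha,\tau,\beta)$ which satisfy the strict dominant energy condition and, for some constant $c>0$,
\begin{equation} \label{eqMargin}
(\bar\mu,\bar J) = (c\rho^{n+\beta},0) + O_{k-2,\alpha}(\rho^{n+2\beta}).
\end{equation}
\end{theorem}

In this section operators and pointwise norms are taken with respect to $g$. For functions $v$ and $h$ and for $t>0$, consider
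\[
g_t = e^{2tv}g, \qquad K_t = e^{tv}(K+thg).
\]
Recall that for $\tilde g = e^{2v}g$ and a symmetric 2-tensor $T$,
\begin{equation} \label{eqConformal}
\begin{split}
e^{2v}\,\scal^{\tilde g} &= \scal^g - 2(n-1)\Delta v - (n-1)(n-2)|dv|^2, \\
e^{2v}\divg^{\tilde g} T &= \divg T + (n-2)T(\nabla v,\cdot) - (\tr T)\, dv.
\end{split}
\end{equation}
Inserting this in \eqref{eqConstraints} we find
\begin{equation} \label{eqDeformed}
\begin{split}
e^{2tv}\mu_t &= \mu + (n-1)t\,(-\Delta v + h\tr K) + \tfrac{n-1}{2}t^2\left(nh^2 - (n-2)|dv|^2\right), \\
e^{tv}J_t &= J + (n-1)t\,(K(\nabla v,\cdot) - dh) + (n-1)t^2 h\, dv .
\end{split}
\end{equation}
Since $|J_t|_{g_t} = e^{-tv}|J_t|$, the triangle inequality yields
\begin{equation} \label{eqGain}
e^{2tv}\left(\mu_t - |J_t|_{g_t}\right) \geq \mu - |J| + (n-1)t\,P(v,h) - Ct^2(h^2+|dv|^2),
\end{equation}
where $C$ depends only on $n$ and
\[
P(v,h) = -\Delta v + h\tr K - |K(\nabla v,\cdot) - dh| .
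\]
So we need one pair $(v,h)$ with $P(v,h)>0$ and the right decay. The operator $P$ is positively homogeneous and superadditive, which allows us to build this pair from a piece at infinity and a piece with compact support.

\begin{lemma} \label{lemBarrier}
There are smooth functions $v$ and $h$, both equal to $\rho^n - \rho^{n+\beta}$ near infinity, such that $P(v,h)>0$ on $M$.
\end{lemma}

\begin{proof}
Let $u$ be a smooth positive function on $M$ which equals $\rho^n - \rho^{n+\beta}$ near infinity. By \eqref{eqRho}, and because $\tau>1$,
\begin{equation} \label{eqU}
\begin{split}
-\Delta u + u\tr K &= \beta(n+1+\beta)\rho^{n+\beta} + O_{k-2,\alpha}(\rho^{n+1}), \\
K(\nabla u,\cdot) - du &= O_{k-2,\alpha}(\rho^{n+1}).
\end{split}
\end{equation}
Also $|du|/u \to n$ at infinity. Hence there is $a>0$ such that $P(u,u)>0$ and $|du| \geq u$ on $\{u \leq 2a\}$. Take a smooth concave function $F$ which is the identity on $(-\infty,a]$ and constant on $[2a,\infty)$, and set
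\[
v_0 = F(u), \qquad h = uF'(u).
\]
Then $-\Delta v_0 = -F'\Delta u + |F''||du|^2$ and $dh = F'du + uF''du$, so
\[
P(v_0,h) \geq F'(u)\,P(u,u) + |F''(u)|\,|du|\,(|du|-u) \geq 0
\]
on all of $M$. On $\{u \leq a\}$ we have $P(v_0,h) = P(u,u)>0$.

It remains to treat the compact set $\Omega = \{u \geq a\}$. There is a smooth function $\phi$ on $M$ without critical points in $\Omega$. Indeed, let $U \supset \Omega$ be open, connected, and relatively compact. A Morse function on $M$ has finitely many critical points in $U$, and a diffeomorphism supported in $U$ moves them into the non-empty open set $U \setminus \Omega$. Let $\psi \in C_c^\infty(M)$ equal $-e^{\Lambda\phi}$ near $\Omega$. For a large constant $\Lambda$,
\[
P(\psi,0) = \Lambda e^{\Lambda\phi}\left(\Lambda|d\phi|^2 + \Delta\phi - |K(\nabla\phi,\cdot)|\right) > 0 \quad \text{on } \Omega .
\]
Put $v = v_0 + \lambda\psi$ with $\lambda>0$. Then $P(v,h) \geq P(v_0,h) + \lambda P(\psi,0)$. The right side is positive on $\Omega$. For small $\lambda$ it is also positive on $\{u \leq a\}$, because $\psi$ has compact support.
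\end{proof}

\begin{proof}[Proof of Theorem~\ref{thStrict}]
Take $v$ and $h$ from Lemma~\ref{lemBarrier}. By \eqref{eqU} the quotient $(h^2+|dv|^2)/P(v,h)$ is bounded on $M$. Thus \eqref{eqGain} gives $\mu_t>|J_t|_{g_t}$ for small $t>0$. Equations \eqref{eqDeformed} and \eqref{eqU} give \eqref{eqMargin} with $c = (n-1)\beta(n+1+\beta)t$, and the remainder is bounded uniformly for $t \leq 1$. As $t \to 0$ we have $(g_t-g,K_t-K) \to 0$ in $C^{k,\alpha}_n \times C^{k-1,\alpha}_n$, and the masses converge by Proposition~\ref{propMass}.
\end{proof}

\section{Perturbation to Wang's asymptotics} \label{secWang}

The second step changes the data only near infinity.

\begin{theorem} \label{thWang}
Let $(M,g,\pi)$ be of type $(k,\alpha,\tau,\beta)$, where $0<2\beta \leq \min\{1,2\tau-n\}$, and let $\mu>|J|_g$. Assume that near infinity, for some constant $c>0$,
\begin{equation} \label{eqHyp}
\begin{gathered}
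g-b = O_{k+1,\alpha}(\rho^\tau), \qquad \pi = O_{k,\alpha}(\rho^\tau), \\
(\mu,J) = (c\rho^{n+\beta},0) + O_{k-1,\alpha}(\rho^{n+2\beta}).
\end{gathered}
\end{equation}
Then for every $\varepsilon>0$ there are $\varepsilon$-close data $(\bar g,\bar\pi)$ of type $(k,\alpha,n,1)$ which have Wang's asymptotics, satisfy the strict dominant energy condition, and have $\bar g = b$ near infinity.
\end{theorem}

The proof rests on two identities. The first says that, to linear order, a perturbation of $g$ can be exchanged for a perturbation of $\pi$. The second turns the momentum constraint into an equation with constant coefficients, which behaves well under dilations.

\begin{lemma} \label{lemIdentities}
There is a second order linear operator $\cE$ with $b$-parallel coefficients, acting on symmetric 2-tensors, such that for $e \in C^3_{loc}$ and $\eta \in C^1_{loc}$,
\begin{equation} \label{eqExchange}
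\cD(e,\eta) = (-\tr^b S,\ \divg^b S), \qquad \text{where } S = \eta + \cE e.
\end{equation}
Further, every trace-free symmetric 2-tensor $A$ satisfies
\begin{equation} \label{eqCovariance}
\divg^b(\rho^{n-2}A) = \rho^n \divg^\delta A .
\end{equation}
\end{lemma}

\begin{proof}
The tensor $G(g) = \ric^g - \frac12\scal^g\, g - \frac{(n-1)(n-2)}{2}\,g$ satisfies
\[
\tr^g G(g) = -\tfrac{n-2}{2}\left(\scal^g + n(n-1)\right), \qquad \divg^g G(g) = 0 .
\]
Let $(n-2)\cE$ be the linearization of $G$ at $b$. Since $G(b)=0$, linearizing these equations gives $\tr^b \cE e = -\frac12 Le$ and $\divg^b \cE e = 0$. This proves \eqref{eqExchange}. Equation \eqref{eqCovariance} is the second line of \eqref{eqConformal} with $g=\delta$ and $v = -\log\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thWang}]
\emph{Step 1. The construction.} For a large $R$ set
\begin{equation} \label{eqTail}
(e,\eta) = \chi(r-R)\,(g-b,\pi),
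\end{equation}
extended by zero to all of $\bH^n$. Split $S = \eta + \cE e$ as
\[
S = \rho^{n-2}A - \tfrac1n f b, \qquad A \text{ trace-free}.
\]
For $\frac12<s<1$ let $\rho_s(x) = \rho(sx)$ and $\xi = \rho/\rho_s$. Since $\rho_s = s^2\rho + \frac12(1-s^2)$, we have
\begin{equation} \label{eqRhoS}
\rho \leq \rho_s \leq \rho + (1-s), \qquad 1-s^2 \leq 2\rho_s, \qquad d\rho_s = s^2 d\rho .
\end{equation}
In particular $0<\xi\leq 1$, and every product $w$ of powers of $\rho$ and $\rho_s$ satisfies $w = O_l(w)$ for all $l$, uniformly in $s$. Define
\[
e_s = \chi(\xi)\,e, \qquad f_s = \xi^{1-\beta}f, \qquad (A_s)_{ij}(x) = A_{ij}(sx),
\]
where the components are Cartesian, and put
\[
\eta_s = \rho^{n-2}A_s - \tfrac1n f_s b - \cE e_s, \qquad
(g_s,\pi_s) = (g+e_s-e,\ \pi+\eta_s-\eta).
\]
The tensors $e,\eta,e_s,\eta_s$ vanish on $\{r \leq R\}$, so $(g_s,\pi_s)$ is defined on $M$. The tensor $g_s$ is a pointwise convex combination of $g$ and $b$, hence a metric. On $\{r \geq R+1\}$ we have $(g_s,\pi_s) = (b+e_s,\eta_s)$.

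As $s \to 1$, the function $\xi$ tends to $1$ smoothly on compact sets, and $A_s \to A$ in $C^1_{loc}$. Therefore
\begin{equation} \label{eqLocal}
(g_s,\pi_s) \to (g,\pi) \quad \text{in } C^2_{loc} \times C^1_{loc}.
\end{equation}

\emph{Step 2. The size of the perturbation.} In this step the constants depend on neither $s$ nor $R$. Let
\[
N = \rho^n\rho_s^{\tau-n} = \xi^{n-\tau}\rho^\tau \leq \rho^\tau .
\]
Since $S = O_{k-1,\alpha}(\rho^\tau)$, we have $f_s = O_{k-1,\alpha}(\rho^\tau)$ and $A_{ij} = O_{k-1,\alpha}(\rho^{\tau-n})$. Evaluating \eqref{eqCartesian} at $sx$ and using $\rho \leq \rho_s$, we get $(A_s)_{ij} = O_{k-1,\alpha}(\rho_s^{\tau-n})$. Moreover $\xi \geq \frac14$ on the support of $e_s$. Thus
\begin{equation} \label{eqSize}
e_s = O_{k+1,\alpha}(N), \qquad \rho^{n-2}A_s - \cE e_s = O_{k-1,\alpha}(N).
\end{equation}
So $(g_s-g,\pi_s-\pi)$ is bounded in $C^{k,\alpha}_\tau \times C^{k-1,\alpha}_\tau$. As it is supported in $\{r \geq R\}$, its norm in $C^{k,\alpha}_{\tau'} \times C^{k-1,\alpha}_{\tau'}$ is at most $Ce^{-(\tau-\tau')R}$. We fix $R$ so that this is less than $\varepsilon/2$.

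\emph{Step 3. The energy condition and the mass.} Constants may now depend on $R$, but not on $s$. By \eqref{eqExchange}, \eqref{eqTaylor}, \eqref{eqQuadratic}, and \eqref{eqHyp}, we have on $\bH^n$
\[
f = c\rho^{n+\beta} + O_{k-1,\alpha}(\rho^{n+2\beta}), \qquad \divg^b S = O(\rho^{n+2\beta}).
\]
By \eqref{eqCovariance}, $\rho^n\divg^\delta A = \divg^b S + \frac1n df$. Since $\partial_j\rho = -x_j$, this gives
\[
\partial_i A_{ij} = -\tfrac{n+\beta}{n}\,c\rho^{\beta-1}x_j + O(\rho^{2\beta-1}),
\]
and therefore
\[
\partial_i (A_s)_{ij} = -\tfrac{n+\beta}{n}\,c\rho_s^{\beta-1}s^2x_j + O(\rho_s^{2\beta-1}).
\]
Set
\[
w = c\rho^{n+1}\rho_s^{\beta-1} = c\,\xi^{1-\beta}\rho^{n+\beta}.
\]
Then $f_s = w + O_{k-1,\alpha}(w\rho^\beta)$. By \eqref{eqRhoS}, a factor $s^2$ can be replaced by $1$ at the cost of a relative error $O(\rho_s)$. We obtain
\begin{align*}
\rho^n\divg^\delta A_s &= \tfrac{n+\beta}{n}\,w\,d\log\rho + O(w\rho_s^\beta), \\
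df_s &= \left(n+1-(1-\beta)\xi\right)w\,d\log\rho + O(w\rho_s^\beta).
\end{align*}

The quadratic terms are no larger than these errors. Indeed $w \leq cN$, so \eqref{eqSize} gives $\eta_s = O_{k-1,\alpha}(N)$. Hence $\cQ(e_s,\eta_s) = O(N^2)$, and
\[
N^2 = \rho^{2n}\rho_s^{2\tau-2n} \leq \rho^{n+1}\rho_s^{2\tau-n-1} \leq c^{-1}w\rho_s^\beta .
\]
By Lemma~\ref{lemIdentities}, $\cD(e_s,\eta_s) = (f_s,\ \rho^n\divg^\delta A_s - \frac1n df_s)$. So, on a neighborhood of infinity independent of $s$,
\begin{equation} \label{eqNewDensities}
\mu_s = w + O(w\rho_s^\beta), \qquad
J_s = -\tfrac{(1-\beta)(1-\xi)}{n}\,w\,d\log\rho + O(w\rho_s^\beta).
\end{equation}
Since $|d\log\rho|_{g_s} \leq 1 + C\rho^\tau$ by \eqref{eqRho}, it follows that
\[
\mu_s - |J_s|_{g_s} \geq \left(1-\tfrac1n - C\rho_s^\beta\right)w .
\]
Recall that $\rho_s \leq \rho+(1-s)$. Hence there is a fixed compact set outside of which, for all $s$ close to $1$,
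\begin{equation} \label{eqNewMargin}
\mu_s - |J_s|_{g_s} \geq \tfrac12 w \geq \tfrac c2\rho^{n+1}.
\end{equation}
On that compact set $\mu-|J|_g$ has a positive minimum, so \eqref{eqLocal} gives $\mu_s>|J_s|_{g_s}$ there too when $s$ is close to $1$.

By \eqref{eqNewDensities} we have $(\mu_s,J_s) = O(\rho^{n+\beta})$ uniformly in $s$. Together with Step~2 and \eqref{eqLocal}, this allows us to apply Proposition~\ref{propMass}. We can thus fix $s<1$ such that $(\bar g,\bar\pi) = (g_s,\pi_s)$ is $\varepsilon$-close to $(g,\pi)$ and satisfies the strict dominant energy condition.

\emph{Step 4. The asymptotics.} With $s$ fixed, $\rho_s$ is bounded away from zero, so $\xi \to 0$ at infinity. Hence, near infinity,
\begin{equation} \label{eqFinalForm}
\bar g = b, \qquad \bar\pi = \rho^{n-2}A_s - \tfrac1n f_s b, \qquad f_s = O_{k-1,\alpha}(\rho^{n+1}).
\end{equation}
The Cartesian components of $A_s$ are of class $C^{k-1,\alpha}$ on the \emph{closed} unit ball. Thus $\bar\pi \in C^{k-1,\alpha}_n$, and \eqref{eqTaylor}, \eqref{eqQuadratic}, and \eqref{eqCovariance} give $(\bar\mu,\bar J) \in C^{k-2,\alpha}_{n+1}$. So the data are of type $(k,\alpha,n,1)$.

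The metric has the form in Definition~\ref{defWang} with $m=m_1=0$. Since $\partial_r x = \rho y$ and $\partial_\mu x = |x|\partial_\mu y$, the polar components of $\rho^{n-2}A_s$ are
\[
a_{rr}e^{-nr}, \qquad a_{r\mu}e^{-(n-1)r}, \qquad a_{\mu\nu}e^{-(n-2)r},
\]
with coefficients which are $C^{k-1,\alpha}$ functions of $x$ up to the boundary sphere. As $k-1 \geq 1$, criterion \eqref{eqCartesian} shows that any such function satisfies $a(x) = a(y) + O_{k-1,\alpha}(\rho)$. Taking for $p$ the boundary values of the coefficients, we obtain the required expansion of $\bar\pi$ with $q \in C^{k-1,\alpha}_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
Apply Theorem~\ref{thStrict} with $k+1$ in place of $k$. The resulting data satisfy the hypotheses of Theorem~\ref{thWang}, which provides $(\bar g,\bar\pi)$. The estimate for $\bar K-K$ follows from those for $\bar g-g$ and $\bar\pi-\pi$, after decreasing $\varepsilon$.
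\end{proof}

\section{Initial data sets with conformally hyperbolic asymptotics} \label{secConf}

In \cite{DS}, Wang's asymptotics are reached by way of another normal form. We did not need it, but it can be obtained by equally explicit means. Let $\rlie_Y b$ be the trace-free part of the Lie derivative $\cL_Y b$, and identify vector fields with 1-forms using $b$. Data have \emph{conformally hyperbolic asymptotics} if near infinity
\[
g = (1+z)^{\frac{4}{n-2}}b, \qquad \pi = (1+z)^{\frac{2}{n-2}}\rlie_Y b,
\]
\[
z = z_0e^{-nr}+z_1, \quad Y_r = (Y_0)_re^{-nr}+(Y_1)_r, \quad Y_\mu = (Y_0)_\mu e^{-(n-1)r}+(Y_1)_\mu,
\]
with $(z_0,Y_0) \in C^{k,\alpha}_{loc}$ independent of $r$ and $(z_1,Y_1) \in C^{k,\alpha}_{n+1}$.

\begin{theorem} \label{thConf}
Let $(M,g,\pi)$ be of type $(k,\alpha,\tau,\tau_0)$ with $\mu \geq |J|_g$. For every $\varepsilon>0$ there are $\varepsilon$-close data of type $(k,\alpha,n,1)$ which satisfy the strict dominant energy condition and have conformally hyperbolic asymptotics. The same holds with Wang's asymptotics instead.
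\end{theorem}

Here we start with only $k$ derivatives. The extra derivative in \eqref{eqHyp} is gained by averaging over isometries, a smoothing method due to G\aa rding \cite{Garding}.

\begin{lemma} \label{lemSmoothing}
Let $(g,\pi)$ be data provided by Theorem~\ref{thStrict}. For every $\varepsilon>0$ there are $\varepsilon$-close data which are smooth near infinity and satisfy the hypotheses of Theorem~\ref{thWang}.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of orientation preserving isometries of $\bH^n$, with a bi-invariant Haar measure. For $\varphi \in C_c^\infty(\Gamma)$ and a continuous tensor field $T$ on $\bH^n$, put $T_\varphi = \int_\Gamma \varphi(\gamma)\,\gamma^*T\,d\gamma$. We claim that
\begin{equation} \label{eqSmoothing}
T = O(\rho^p) \quad\Longrightarrow\quad T_\varphi = O_l(\rho^p) \text{ for all } l .
\end{equation}
For $l=0$ this holds since $|r\circ\gamma - r| \leq r(\gamma(0))$. If $X$ is a Killing field, then $\cL_X T_\varphi = T_{\varphi'}$ for a derivative $\varphi'$ of $\varphi$. In particular $T_\varphi$ is smooth. At a point with $r \geq 1$, every unit vector is the value of a Killing field $X$, taken from a fixed bounded set, with $|\nabla X| \leq C$ at that point. For the radial direction use the translation along the radial geodesic, and for tangential directions use a rotation divided by the number $\sinh r$. So, for a basis $X_i$ of the Killing fields, every tensor field $T'$ satisfies
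\[
|\nabla T'| \leq C\Big(|T'| + \sum_i |\cL_{X_i}T'|\Big).
\]
Taking $T' = \nabla^l T_\varphi$ and using that $\cL_{X_i}$ commutes with $\nabla$, we get \eqref{eqSmoothing} by induction.

Now let $\varphi \geq 0$ have integral one, be invariant under conjugation by rotations, and have support shrinking to the identity. With $(e,\eta)$ as in \eqref{eqTail}, consider the data
\[
(g+e_\varphi-e,\ \pi+\eta_\varphi-\eta).
\]
They converge to $(g,\pi)$ in $C^2_{loc} \times C^1_{loc}$. The perturbation is supported in $\{r \geq R-1\}$ and is bounded in $C^{k,\alpha}_\tau \times C^{k-1,\alpha}_\tau$, uniformly in $R$ and $\varphi$. We fix $R$ so large that it is small with respect to the weight $\tau'$.

The function $(\rho\circ\gamma)/\rho$ is the Euclidean conformal factor of the M\"obius map $\gamma$. Hence $(\rho^{n+\beta})_\varphi = \kappa\rho^{n+\beta}$, where $\kappa$ is smooth on the closed ball, is radial, and tends to $1$ uniformly. Averaging commutes with $\cD$, so near infinity the new densities are
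\[
(c\kappa\rho^{n+\beta},0) + O(\rho^{n+2\beta}),
\]
uniformly in $\varphi$. As in Step~3 of the proof of Theorem~\ref{thWang}, the strict dominant energy condition eventually holds on $M$, and the masses converge. For fixed $\varphi$ we obtain \eqref{eqHyp} from \eqref{eqSmoothing} and \eqref{eqQuadratic}, with $c$ multiplied by the boundary value of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thConf}]
Theorem~\ref{thStrict}, Lemma~\ref{lemSmoothing}, and Theorem~\ref{thWang} together prove the statement about Wang's asymptotics. Denote the resulting data again by $(g,\pi)$. They satisfy \eqref{eqNewMargin} and \eqref{eqFinalForm} on some set $\{r \geq R\}$, and $A_s$ is now smooth on the closed ball.

Using the Euclidean inner product, define a smooth vector field $Z$ on the closed ball by the invertible linear system
\[
(n+1)\left(Z + \tfrac{n-2}{n}\langle x,Z\rangle x\right) = -A_s x,
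\]
and let $Y = \rho^{n+1}Z$. Then $\rlie_Y b = \rho^{-2}\rlie_Y\delta = \rho^{n-2}A'$, where
\[
A' = \rho\,\rlie_Z\delta - (n+1)\left(x\otimes Z + Z\otimes x - \tfrac2n\langle x,Z\rangle\delta\right).
\]
Thus $A'x = A_sx$ on the boundary sphere. By this and \eqref{eqCovariance}, the tensor $W = \rlie_Y b - \pi = O_{k-1,\alpha}(\rho^n)$ satisfies
\begin{equation} \label{eqW}
\tr^b W,\quad \divg^b W,\quad W(\partial_r,\cdot) \ = \ O(\rho^{n+1}).
\end{equation}

Let $\Lambda \geq 1$, let $0<\lambda \leq \Lambda^{-1}$ be small, and put $\zeta = \rho/(\rho+\lambda)$. We set
\[
v = \chi(r-R)\,\frac{\Lambda\lambda^2\rho^n}{\rho+\lambda}, \qquad
\bar g = e^{2v}g, \qquad
\bar\pi = e^v\big(\pi + (1-\chi(\zeta))W\big).
\]
Near infinity $(\bar g,\bar\pi) = (e^{2v}b,\,e^v\rlie_Y b)$, with $\rho^{-n}v$ and $Z$ smooth up to the boundary. As in Step~4 of the proof of Theorem~\ref{thWang}, these data are of type $(k,\alpha,n,1)$ and have conformally hyperbolic asymptotics.

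We have $v = O_l(\Lambda\lambda\rho^n)$ for all $l$, and $\cD(2vb,0) = (H,0)$ with $H = (n-1)(n-\Delta^b)v$. From \eqref{eqRho},
\[
(n-\Delta^b)\frac{\rho^n}{\rho+\lambda}
= \rho^{n+1}\left(\frac{n+2-2\zeta}{(\rho+\lambda)^2} + \frac{n(n+2)-(3n+4)\zeta+4\zeta^2}{\rho+\lambda}\right).
\]
Both numerators are positive. So $0<H \leq C\Lambda\rho^{n+1}$ on $\{r \geq R+1\}$, and $H \geq \Lambda\rho^{n+1}$ where $\rho \leq \lambda$. The function $1-\chi(\zeta)$ is radial, has uniformly bounded derivatives, and vanishes where $\rho \geq \lambda$. By \eqref{eqTaylor} and \eqref{eqW}, we therefore have on $\{r \geq R+1\}$
\[
(\bar\mu,\bar J) =
\begin{cases}
(H,0) + O(\rho^{n+1}) & \text{where } \rho \leq \lambda, \\
(\mu+H,J) + O(\Lambda\lambda\rho^{2n}) & \text{where } \rho \geq \lambda,
\end{cases}
\]
with constants independent of $\Lambda$ and $\lambda$. Fix $\Lambda$ so large that $\bar\mu>|\bar J|_{\bar g}$ in the first region. For small $\lambda$ the same holds in the second region, by \eqref{eqNewMargin}. Finally, $(\bar g-g,\bar\pi-\pi) \to 0$ in $C^{k,\alpha}_\tau \times C^{k-1,\alpha}_\tau$ as $\lambda \to 0$. This gives the strict inequality on the remaining compact set, and the masses converge by Proposition~\ref{propMass}.
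\end{proof}

\section{Concluding remarks} \label{secRemarks}

\begin{remark}
For the data \eqref{eqFinalForm} the mass is carried entirely by the second fundamental form. Since $\rho\sinh r = |x|$, the definition gives
\[
\overline{\cM}(V_{(0)}) = -\frac{1}{(n-1)|S^{n-1}|}\int_{S^{n-1}} A_{ij}(sy)\,y^iy^j\,d\mu^\sigma .
\]
For $1 \leq l \leq n$, the value $\overline{\cM}(V_{(l)})$ is obtained by inserting a factor $y^l$ in the integral.
\end{remark}

\begin{remark}
Our argument uses the room provided by an inequality. Unlike \cite[Lemma~4.2]{DS}, it does not prescribe $(\bar\mu,\bar J)$, so it does not approximate vacuum data by vacuum data. It also depends on the term $\tr^b\eta$ in \eqref{eqTaylor}, which makes the exchange \eqref{eqExchange} possible. This term is absent when the model has $K=0$, as it does for asymptotically Euclidean data.
\end{remark}

\end{document}
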